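\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Nondeformability of entire curves through linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
{\small{\bf Abstract.} We give a short proof of the theorem of Debarre,
Pacienza and P\u aun that an entire curve cannot follow all small deformations
of a hypersurface of degree $d\geq 2n$ in $\bP^n$. Such a family of curves
would fill an open subset of a single smooth hypersurface of degree $d$ in
$\bP^{2n-2}$, and Cauchy's inequality rules this out.}
\end{quote}

Kobayashi conjectured that a general hypersurface of large degree $d$ in $\bP^n$
contains no {\em entire curve}, that is, receives no nonconstant holomorphic map
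from $\bC$. This was proved for $d\gg n$ by Siu (\cite{S2}) and Brotbek
(\cite{Brt}). A recent preprint of Guo, Hou and Xie (\cite{GHX}) treats almost
every hypersurface of degree $d\geq 2n-2$ when $n$ is large. These proofs are
long. We are concerned here with a weaker statement, valid in all dimensions,
which is due to Debarre, Pacienza and P\u aun (\cite{DPP}).

Fix $n\geq 2$. Let $\bP^{N_d}$ be the space of hypersurfaces of degree $d$ in
$\bP^n$, let $X_t$ be the hypersurface with parameter $t$, and let
${\mathcal X}=\{(x,t): x\in X_t\}$.

\medskip
\noindent
{\bf Theorem.} {\em Assume $d\geq 2n$. Let $U$ be open in $\bP^{N_d}$, and let
$\Phi:\bC\times U\to{\mathcal X}$ be a holomorphic map that sends each
$\bC\times\{t\}$ into the fiber over $t$. Then at no point does $\Phi$ have the
maximal rank $N_d+1$.}

\medskip
The proof in \cite{DPP}, adapted to complements in \cite{PR}, takes place on
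${\mathcal X}$. It requires the global generation of
$T_{\mathcal X}\otimes{\mathcal O}_{\bP^n}(1)$, due to Siu (\cite{S1}) after
Voisin (\cite{V}), a positively curved metric on a twist of $K_{\mathcal X}$,
and a comparison with the Poincar\'e volume form. The proof below needs neither
global vector fields nor curvature. Apart from Bertini's theorem and the
adjunction formula, it uses only the chain rule at one point and Cauchy's
inequality.

The plan is to regard the $X_t$ as linear sections of a hypersurface $Y$ of
higher dimension, so that the curves given by $\Phi$ move inside $Y$. This idea
is borrowed from the Grassmannian technique of Riedl and Yang (\cite{RY1},
\cite{RY2}). Their dimension count concerns countable unions of algebraic
varieties, and the image of $\Phi$ need not be one. Our contribution is to
replace that count with an explicit equation for $Y$, in $n-2$ additional
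variables, for which the curves fill an open set. The condition $d\geq 2n$ then
says exactly that $K_Y$ is very ample.

\medskip
\noindent{\bf Proof of the theorem.}
We first construct $Y$, and then bound the Jacobians of maps into it. Set
$r=2n-3$ and let $D$ be the closed unit disc. A map is called holomorphic on a
closed set if it is holomorphic in a neighborhood of that set.

\begin{prop}\label{sweep}
Suppose that $\Phi$ has rank $N_d+1$ at some point. Then there are a smooth
hypersurface $Y\subset\bP^{2n-2}$ of degree $d$ and a holomorphic map
$\psi:\bC\times D^{r-1}\to Y$ whose differential at the origin is invertible.
\end{prop}

\begin{proof}
Let $S$ be the vector space of forms of degree $d$ in $x=(x_0,\dots,x_n)$, and
let $\Omega\subset S\setminus\{0\}$ be the preimage of $U$. For $H\in\Omega$,
write $\Phi(z,[H])=(f(z,H),[H])$. The hypothesis means that
$\partial f/\partial z$ is nonzero somewhere. This is an open condition, so
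after translating $z$ we can find $F\in\Omega$ such that $X=\{F=0\}$ is smooth
and
$$\tau=\frac{\partial f}{\partial z}(0,F)\neq 0.$$
Choose coordinates in which $p=f(0,F)$ is $(1:0:\dots:0)$. Values and tangent
vectors at $p$ will be computed in the chart $x_0=1$.

Consider the linear map
$$\theta:S\to T_p\bP^n,\qquad
\theta(P)=\frac{d}{ds}\Big|_{s=0}f(0,F+sP),$$
and the subspace $E=\{P\in S: P(p)=0\}$. Differentiating the identity
$(F+sP)(f(0,F+sP))=0$ gives $P(p)+dF_p(\theta(P))=0$, hence
$\theta(E)\subset T_pX$. The space $E$ is spanned by the monomials other than
$x_0^d$, each of which is a product $\ell Q$ with $\ell\in\{x_1,\dots,x_n\}$.
Since $T_pX/\bC\tau$ has dimension $n-2$, we can choose $n-2$ such monomials
$\ell_jQ_j$ with
\begin{equation}\label{span}
\theta(E)\subset
{\rm span}\bigl(\tau,\theta(\ell_1Q_1),\dots,\theta(\ell_{n-2}Q_{n-2})\bigr).
\end{equation}

Introduce new variables $y_1,\dots,y_{n-2}$, identify $\bP^n$ with
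$\{y=0\}\subset\bP^{2n-2}$, and let $Y$ be defined by
$$G(x,y)=F(x)+\sum_{j=1}^{n-2}\bigl(y_jQ_j(x)+c_jy_j^d\bigr),$$
where the constants $c_j$ are general. (If $n=2$, then $Y=X$.) As the $c_j$ vary,
the base locus is $X$, so $Y$ is smooth outside $X$ by Bertini's theorem. It is
also smooth along $X$, where $\partial G/\partial x_i=\partial F/\partial x_i$.

Let $\iota:\bC^{n+1}\to\bC^{2n-1}$ be the inclusion $x\mapsto(x,0)$. Every linear
map $A$ in a small neighborhood $W$ of $\iota$ is injective and satisfies
$G\circ A\in\Omega$. It sends $\{G\circ A=0\}$ into $Y$, so we obtain a
holomorphic map
$$\Psi:\bC\times W\to Y,\qquad \Psi(z,A)=A\bigl(f(z,G\circ A)\bigr).$$
Let $I\subset T_pY$ be the image of its differential at $(0,\iota)$. It contains
$\tau$, and we claim that $I=T_pY$.

Take a linear form $\ell(x)$ and a vector
$v\in T_p\bP^{2n-2}=\{x_0=0\}\subset\bC^{2n-1}$. The maps
$A_s(x)=\iota(x)+s\,\ell(x)v$ preserve the coordinate $x_0$, and
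$G\circ A_s=F+s\,\ell\,\partial_vG(x,0)+O(s^2)$. By the chain rule,
\begin{equation}\label{chain}
\frac{d}{ds}\Big|_{s=0}\Psi(0,A_s)
=\ell(p)\,v+\theta\bigl(\ell\,\partial_vG(x,0)\bigr)\ \in\ I.
\end{equation}
For $\ell=\ell_j$ and $v=\partial/\partial y_j$, this reads
$\theta(\ell_jQ_j)\in I$. Hence $\theta(E)\subset I$ by \eqref{span}. Now take
$\ell=x_0$ and any $v\in T_pY$. The form $x_0\,\partial_vG(x,0)$ vanishes at $p$,
so the second summand in \eqref{chain} lies in $\theta(E)\subset I$. Therefore
$v\in I$, as claimed.

Finally, choose directions $B_2,\dots,B_r$ in the variable $A$ whose images
under $d\Psi_{(0,\iota)}$ complete $\tau$ to a basis of $T_pY$. After
multiplying them by a small positive number, we may take
$\psi(w)=\Psi(w_1,\iota+w_2B_2+\dots+w_rB_r)$.
\end{proof}

By adjunction, $K_Y={\mathcal O}_Y(d-2n+1)$, which is very ample because
$d\geq 2n$. That no map $\psi$ as above can then exist is a classical result of
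Griffiths, Kobayashi--Ochiai and Kodaira (\cite{G}, \cite{KO}, \cite{K}). We
prove it directly, using the weighted maximum familiar from Landau's proof of
Bloch's theorem and from Brody's lemma (\cite{Bro}).

Embed $Y$ in $\bP^m$ by a basis $\omega_0,\dots,\omega_m$ of its holomorphic
$r$-forms. To a holomorphic map $\varphi:D^r\to Y$, attach the holomorphic map
$g=g_\varphi:D^r\to\bC^{m+1}$ whose components are defined by
$$\varphi^*\omega_k=g_k\,dw_1\wedge\dots\wedge dw_r.$$
The $\omega_k$ have no common zero, so $g$ is nonzero exactly where $d\varphi$
is invertible. Write $\partial_i=\partial/\partial w_i$.

\begin{lem}\label{ineq}
There is a constant $C$, independent of $\varphi$, such that
$$\Vert g\Vert\leq C\prod_{i=1}^r\frac{\Vert\partial_ig\Vert}{\Vert g\Vert}
\qquad\text{wherever } g\neq 0.$$
\end{lem}

\begin{proof}
Since $Y$ is compact, the $\omega_k$ are bounded for the Fubini--Study metric of
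$\bP^m$. Thus $\Vert g\Vert\leq C\prod_i\Vert\partial_i\varphi\Vert_{\rm FS}$.
In local coordinates on $Y$, each $g_k$ is the coefficient of $\omega_k$ at the
point $\varphi(w)$ times the Jacobian of $\varphi$. Where $g\neq0$, we therefore
have $\varphi=(g_0:\dots:g_m)$, and
$\Vert\partial_i\varphi\Vert_{\rm FS}
=\Vert g\wedge\partial_ig\Vert/\Vert g\Vert^2
\leq\Vert\partial_ig\Vert/\Vert g\Vert$.
\end{proof}

\begin{prop}\label{bound}
Every holomorphic map $\varphi:D^r\to Y$ satisfies
$\Vert g_\varphi(0)\Vert\leq 2^{r(r+1)}C$.
\end{prop}

\begin{proof}
We may assume $g(0)\neq0$. Set $\rho(w)=1-\max_i|w_i|$, and let $a$ maximize
$\rho^r\Vert g\Vert$ on $D^r$. Then $\rho(a)>0$ and $g(a)\neq0$. On the polydisc
with center $a$ and radius $\rho(a)/2$ we have $\rho\geq\rho(a)/2$, hence
$\Vert g\Vert\leq2^r\Vert g(a)\Vert$. Cauchy's inequality gives
$$\Vert\partial_ig(a)\Vert\leq\frac{2^{r+1}}{\rho(a)}\,\Vert g(a)\Vert
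\qquad(1\leq i\leq r).$$
By Lemma \ref{ineq},
$\Vert g(0)\Vert\leq\rho(a)^r\Vert g(a)\Vert\leq2^{r(r+1)}C$.
\end{proof}

If $\Phi$ had rank $N_d+1$ somewhere, we could take $\psi$ from Proposition
\ref{sweep} and set $\varphi_R(w)=\psi(Rw_1,w_2,\dots,w_r)$ for $R>0$. Then
$g_{\varphi_R}(0)=R\,g_{\varphi_1}(0)$ and $g_{\varphi_1}(0)\neq0$. For large $R$
this violates Proposition \ref{bound}, and the theorem follows.
\hfill $\Box$

\end{document}
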